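\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tg}{tag}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{On embeddings among the free groups of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

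\keywords{Variety of groups. Relatively free group containing one of larger rank. Free Burnside group. Fox derivative. Von Neumann dimension.}


\begin{abstract}
For which $n$ can the free group of rank $n+1$ in a variety of groups be embedded in the free group of rank $n$? It is shown that the set of such $n$ can be any set of integers $\geq 2$.

This determines all partitions of the natural numbers that arise from mutual embeddability of free algebras, both in varieties of groups and in arbitrary varieties, answering a question of G.\,M.\,Bergman. It also answers negatively a question of A.\,Yu.\,Olshanskii: in a suitable variety, the free group of rank $3$ embeds in that of rank $2$, while the free group of countable rank embeds in no finitely generated group of the variety.

The main tool is an invariant of subgroups of free groups, defined by von Neumann dimension, which stands in for the number of generators and survives certain embeddings into free groups of smaller rank.
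\end{abstract}
\maketitle

\section{Prologue, for the general reader.}\label{S.prologue}

A vector space has no subspace of dimension larger than its own, while a free group of rank $2$ has free subgroups of every finite rank. What lies between these two kinds of behavior?

Let $\V$ be a variety of algebras, that is, a class defined by identities, and let $F_n(\V)$ be its free algebra of rank $n$. Put
\[
S(\V)=\{\,n\geq 0\mid F_{n+1}(\V)\text{ can be embedded in }F_n(\V)\,\}.
\]
Free algebras of smaller rank always embed in those of larger rank. So for $m>n$, the algebra $F_m(\V)$ embeds in $F_n(\V)$ exactly when $n,\dots,m-1$ all lie in $S(\V)$. Knowing $S(\V)$ is thus the same as knowing how mutual embeddability cuts the natural numbers into intervals.

Bergman \cite[Corollaries~10 and~12]{B} proved that if $F_n(\V)$ generates $\V$ and contains a copy of $F_{n+1}(\V)$, then it contains free algebras of all finite ranks, and, if the operations are finitary, of countable rank. He showed that the first hypothesis is needed, using a variety with operations designed for the purpose \cite[Proposition~1]{B}. The first part of \cite[Question~13]{B} then asks, in our notation:
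\stmt{d.Bq}{Which sets occur as $S(\V)$?}
(For isomorphism in place of embeddability, see \cite{Sw}. For the chain of subvarieties generated by the $F_n(\V)$, see \cite{JMQ}.)

The classical setting for this question is that of varieties of groups \cite{HN}, where we cannot design the operations. For a nontrivial variety of groups, $F_1(\V)$ is nontrivial and cyclic and $F_2(\V)$ is not cyclic, so $S(\V)\subseteq\{2,3,\dots\}$. If $\V$ is locally finite or solvable, then $S(\V)$ is empty (see \S\ref{S.Qs}). At the other extreme, $S(\V)=\{2,3,\dots\}$ for the variety of all groups, and, by a theorem of Shirvanyan \cite{Sh}, for the Burnside varieties of odd exponent $\geq 665$. I know of no variety of groups for which anything in between had been established. Olshanskii asked whether a single embedding forces even more \cite[Problem~11.72]{Kou}:
\stmt{d.Oq}{If $\V$ is a variety of groups and $n\in S(\V)$, is every countable group in $\V$ embeddable in an $n$-generator group in $\V$?}

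We shall find that a single embedding forces no other. Theorem~\ref{T.main} shows:
\stmt{d.main}{\emph{Every subset of $\{2,3,\dots\}$ is $S(\V)$ for some variety of groups $\V$.}}
A negative answer to~\eqref{d.Oq} and a complete answer to~\eqref{d.Bq} follow quickly.

To see where the difficulty lies, suppose we want $F_4(\V)$ to embed in $F_3(\V)$, but $F_3(\V)$ not to embed in $F_2(\V)$. The first embedding yields many injective endomorphisms of $F_3(\V)$, with images arbitrarily deep in its derived series. None of these images may lie in a $2$-generator subgroup, since the endomorphism would then factor through $F_2(\V)$. But the groups at our disposal are built from infinite Burnside groups, and we have no useful description of their subgroups with a given number of generators.

We therefore replace the number of generators by an analytic invariant, defined in \S\ref{S.rank}. The heart of the paper, \S\S\ref{S.compress}--\ref{S.embed}, constructs embeddings that respect this invariant. A device from \S\ref{S.tags} converts it into group identities, and the pieces are assembled in \S\ref{S.var}. Burnside groups enter only through three published theorems, stated in the next section. The analytic facts used are collected in \S\ref{S.glossary}.

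\section{Free groups and Burnside groups.}\label{S.prelim}

We write $[a,b]=aba^{-1}b^{-1}$. For a group $G$, the derived subgroup is $G'$, the terms of the lower central series are $\gamma_1(G)=G$, $\gamma_2(G)=G',\dots$, and $G^p$ is the subgroup generated by all $p$-th powers. We say that $G$ has \emph{exponent $p$} if $G^p=1$. The absolutely free group on $x_1,\dots,x_m$ is $F_m$, and $B(m,p)=F_m/F_m^p$.

Three facts about free factors will be used repeatedly. The first is part of the Kurosh subgroup theorem \cite{LS}. The second holds because a free factor is a retract.
\stmt{d.Kurosh}{If $H$ is a free factor of $L$, and $W\leq L$, then $H\cap W$ is a free factor of $W$.}
\stmt{d.verbal}{If $H$ is a free factor of $L$, then $H\cap v(L)=v(H)$ for every verbal subgroup $v(L)$.}
\stmt{d.private}{Let $w_1,\dots,w_k$ be words in a basis of a free group. If each $w_j$ involves a basis element that occurs just once in $w_j$ and not at all in the other words, then $w_1,\dots,w_k$ are part of a basis.}
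For the third, exchange each $w_j$ for the basis element in question.

We fix, for the whole paper, a prime $p$ large enough for the following three theorems to hold. The first is due to Adian \cite{Ad}.
\stmt{d.nonamen}{$B(2,p)$ is not amenable. In particular, it is infinite.}
The second is due to Sonkin \cite{So}, following Olshanskii and Sapir \cite{OS}; see also Ivanov \cite{Iv}.
\stmt{d.CEP}{There are $\beta_1,\beta_2,\ldots\in F_2$ whose images in $B(2,p)$ freely generate a free Burnside group $H$ of exponent $p$ and countable rank, such that every normal subgroup of $H$ is the intersection of $H$ with a normal subgroup of $B(2,p)$.}
The third is due to Ashmanov and Olshanskii \cite{AO}; see \cite[Lemma~18.2, Theorems~19.4 and~31.1]{Ol}, and also \cite{AA}.
\stmt{d.periods}{For $m\geq2$ there is a set $A\subseteq F_m$ such that every element of $F_m$ is conjugate modulo $F_m^p$ to a power of a member of $A$, and such that $F_m^p/[F_m^p,F_m]$ is free abelian on the elements $a^p$ $(a\in A)$.}

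For $m\geq 2$ we shall work with the verbal subgroups
\[
R_m=(F_m^p)',\qquad N_m=R_m'.
\]
Let $\sigma:F_m\to\Z$ be the exponent sum in $x_1$, and $\Sigma_m$ its kernel. Then $R_m\leq\Sigma_m$, and $\Sigma_m$ is free on the elements
\[
x_{i,n}=x_1^n\,x_i\,x_1^{-n}\qquad(2\leq i\leq m,\ n\in\Z).
\]
We call $n$ the \emph{height} of the letter $x_{i,n}$. For $2\leq i\leq m$ and $h\geq1$, let
\begin{equation}\label{d.c}
c(i,h)=[\,x_1^{ph},\,(x_1x_i)^p\,]
=x_{i,\,ph+1}\cdots x_{i,\,ph+p}\;(x_{i,1}\cdots x_{i,p})^{-1}.
\end{equation}
These elements lie in $R_m$. By~\eqref{d.private}, any finite set of them is part of a basis of $\Sigma_m$. Hence by~\eqref{d.Kurosh} it is part of a basis of $R_m$.

\section{$p$-th powers as tags.}\label{S.tags}

The example in \cite[\S2]{B} has a ternary operation whose values serve only as ``tags'': they record whether a triple satisfies a certain relation. Among groups, central values of a word can play such a part; compare Kleiman's constructions of varieties \cite{Kl}. Thanks to~\eqref{d.periods}, we can use the word $x^p$.

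Let $L$ be a noncyclic free group. Call $D\subseteq L$ \emph{admissible} if it is invariant under conjugation and is the union of a nonempty family of subgroups containing $L^p$. In that case let $K(L,D)$ be the subgroup generated by $[L^p,L]$ and the elements $g^p$ with $g\in D$.

\begin{lemma}\label{L.tags}
Let $D$ be an admissible subset of $L$.

\textup{(i)} For $g\in L$, we have $g^p\in K(L,D)$ if and only if $g\in D$.

\textup{(ii)} If $H$ is a noncyclic free factor of $L$, then $H\cap K(L,D)=K(H,H\cap D)$.
\end{lemma}

\begin{proof}
Let $\tg(g)$ be the image of $g^p$ in the $\Fp$-vector space $L^p/[L^p,L](L^p)^p$. The tags span this space. Since the space is central in $L/[L^p,L](L^p)^p$, the tag of $g$ depends only on the conjugacy class of $gL^p$ in $L/L^p$. Also $\tg(g^k)=k\tg(g)$.

Call $g_1,\dots,g_s\in L$ \emph{separated} if their images in $L/L^p$ generate nontrivial, pairwise nonconjugate cyclic subgroups. I claim that their tags are then linearly independent. If $L$ has finite rank, this follows from~\eqref{d.periods}, for the tags are nonzero multiples of the tags of distinct members of $A$. In general, the $g_i$ lie in a noncyclic free factor of finite rank. They are separated there too, and a retraction onto that factor preserves any linear relation among their tags.

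So our vector space has a basis consisting of one tag for each conjugacy class of subgroups of order $p$ in $L/L^p$. The group $K(L,D)$ is the inverse image of the span of those basis elements that come from $D$. This gives~(i).

In~(ii), the inclusion ``$\supseteq$'' is clear. An element of $H\cap K(L,D)$ lies in $H\cap L^p=H^p$. Modulo $[H^p,H](H^p)^p$ it is therefore a product $g_1^p\cdots g_s^p$, with $g_1,\dots,g_s$ separated in $H$. As $H$ is a retract of $L$, they are separated in $L$. By the description of $K(L,D)$ just given, each $g_i$ lies in $D$.
\end{proof}

Thus any system of admissible sets that is stable under homomorphisms can be written into the identities of a variety. Our task is to find the right sets.

\section{A substitute for the number of generators.}\label{S.rank}

By a \emph{system} $(G,\Omega)$ we mean a countable group $G$ of exponent $p$, with a measure-preserving action on a standard probability space $\Omega$. Measures will be denoted $\mu$. A system has a crossed product von Neumann algebra $\M=L^\infty(\Omega)\rtimes G$, containing unitaries $u_g$ $(g\in G)$. Matrices over $\M$ have real-valued ranks. We use the language of modules, morphisms, dimension and rank recalled in \S\ref{S.glossary}; morphisms are written on the right.

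Let $\T$ be the unit circle. A \emph{monomial} is an element $a\,u_g$ with $a:\Omega\to\T$ measurable and $g\in G$. The monomials form a group, which is an extension of an abelian group by $G$.

An \emph{extension} of $(G,\Omega)$ is a system $(G_1,\Omega_1)$ with $G\leq G_1$, given with a measure-preserving $G$-map $\Omega_1\to\Omega$. It yields a trace-preserving inclusion of crossed products. This takes monomials to monomials and does not change ranks of matrices, so we treat it as an identification. We note:
\stmt{d.coind}{Every countable overgroup $G_1\geq G$ of exponent $p$ occurs in some extension of $(G,\Omega)$.}
Indeed, let $\Omega_1$ be the set of maps $\omega:G_1\to\Omega$ satisfying $\omega(gh)=g\,\omega(h)$ for $g\in G$. Give it the product measure, with one factor for each coset $Gh$, let $G_1$ act by right translation, and map $\Omega_1$ to $\Omega$ by evaluation at $1$.

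\begin{definition}
A \emph{test} on $F_m$ is a homomorphism $f$ from $F_m$ to the group of monomials of some system. Its linear extension to the group ring $\Z F_m$, and to matrices over that ring, is also written $f$.
\end{definition}

Tests see exactly the quotient $F_m/R_m$:
\stmt{d.sep}{The intersection of the kernels of all tests on $F_m$ is $R_m$.}
Every test clearly kills $R_m$. Conversely, the Magnus embedding \cite{Ma} puts $F_m/R_m$ in a semidirect product $A\rtimes B(m,p)$ with $A$ countable and abelian. This is a group of monomials, if we take for $\Omega$ the compact dual of $A$ with its Haar measure.

For $w\in F_m$, let $\partial w=(\partial w/\partial x_1,\dots,\partial w/\partial x_m)$ be the row of Fox derivatives, so that $\partial(vw)=\partial v+v\,\partial w$. For a finite tuple $\mathbf w$, let $\partial\mathbf w$ be the matrix with these rows. Recall that $\sum_i(\partial w/\partial x_i)(x_i-1)=w-1$. Recall also the chain rule: for a homomorphism $\varphi:F_m\to F_l$,
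\begin{equation}\label{d.chain}
\partial(\varphi\mathbf w)=\varphi(\partial\mathbf w)\,J_\varphi,
\qquad\text{where } J_\varphi=\partial(\varphi x_1,\dots,\varphi x_m).
\end{equation}

\begin{definition}
For a subgroup $W\leq R_m$, let $\rk W$ be the supremum of $\rank f(\partial\mathbf w)$ over all tests $f$ on $F_m$ and all finite tuples $\mathbf w$ of elements of $W$.
\end{definition}

This number depends on how $W$ lies in $F_m$, and is not the rank of $W$ as a free group. To estimate it, we shall deform tests. If $f$ is a test and $t\in\T$, then
\begin{equation}\label{d.ft}
f_t(w)=t^{\sigma(w)}f(w)
\end{equation}
is again a test, and $f_t(\partial\mathbf w)$ is a Laurent polynomial in $t$. The next lemma, for which I claim no novelty, says that such families have a generic rank, as they do over a field.

\begin{lemma}\label{L.generic}
Let $Y(t)=\sum_{i=0}^d t^iY_i$, where the $Y_i:\cX\to\cX'$ are morphisms of modules, and let $\rho=\sup_{t\in\mathbb C}\rank Y(t)$. Then $\rank Y(t)=\rho$ for all but countably many $t$.

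Hence the rank of a Laurent polynomial in $t$ has a constant value outside a countable set. This value is at least the rank at any $t\neq0$, and at least the rank of the coefficient of the highest power of $t$.
\end{lemma}

\begin{proof}
Given distinct $t_1,\dots,t_n$, let $C$ be the companion matrix of $\prod_j(x-t_j)$. Diagonalizing $C$, we see that the morphism $\sum_iY_i\otimes C^i$ on $\cX^n$ has rank $\sum_j\rank Y(t_j)$. If $\tilde C$ is the companion matrix for another such $n$-tuple, then $C-\tilde C$ has rank $\leq1$, so $C^i-\tilde C^i$ has rank $\leq i$. Hence the sums $\sum_j\rank Y(t_j)$ for the two tuples differ by at most $d^2\dim\cX$, independently of $n$.

Let $\varepsilon>0$. By lower semicontinuity, $\rank Y(t)>\rho-\varepsilon$ for infinitely many $t$. By the bound just found, only finitely many $t$ can then have $\rank Y(t)\leq\rho-2\varepsilon$. This proves the first assertion. For a Laurent polynomial $Y(t)$ of top degree $d$, apply it to $s^dY(1/s)$.
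\end{proof}

\begin{lemma}\label{L.rk}
Let $W\leq R_m$.

\textup{(i)} $\rk(WN_m)=\rk W$, and $\rk\varphi(W)\leq\rk W$ for every homomorphism $\varphi:F_m\to F_l$.

\textup{(ii)} $\rk W\leq m-1$.

\textup{(iii)} If $W$ contains a positive power of each of $c(2,1),\dots,c(m,1)$, then $\rk W=m-1$.
\end{lemma}

\begin{proof}
Since a test $f$ kills $R_m$, the map $w\mapsto f(\partial w)$ is a homomorphism from $R_m$ to the additive group $\M^m$. It therefore kills $N_m$, which gives the first part of~(i). The second part follows from~\eqref{d.chain}, because $f\varphi$ is a test whenever $f$ is.

For~(ii), let $\mathbf w$ be a tuple in $R_m$ and $f$ a test. For $t\in\T$, the product of $f_t(\partial\mathbf w)$ with the column $(f_t(x_i)-1)_i$ is zero. The first entry of that column is $tf(x_1)-1$, which is invertible at $t=0$. So by Lemma~\ref{L.generic} the column has rank $1$ for all but countably many $t$. Thus $\rank f_t(\partial\mathbf w)\leq m-1$ for uncountably many $t$, and hence, by the same lemma, for $t=1$.

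For~(iii), use the trivial system, with $\M=\mathbb C$. Send $x_1$ to some $t\in\T$ with $t^p\neq1$, and the other $x_i$ to $1$. With its first column deleted, the matrix of derivatives of the $c(i,1)$ becomes $(t^p-1)(t+\dots+t^p)$ times the identity matrix. Replacing the $c(i,1)$ by positive powers only multiplies the rows by positive integers.
\end{proof}

In particular, the image of $R_n$ under a homomorphism $F_n\to F_l$ always has $\rk\leq n-1$.

\section{Compressing a matrix without loss of rank.}\label{S.compress}

We want a homomorphism $\iota:F_{m+1}\to F_m$ that lowers $\rk$ as little as possible. By~\eqref{d.chain}, this is a matter of multiplying a matrix $X$ by the value of $J_\iota$ without losing rank. We may choose the test after seeing $X$. But $\iota$ must be fixed in advance, so the entries of the multiplier are sums of a \emph{bounded} number of monomials. In this section we show that a bounded number is enough.

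The first step adapts a familiar observation about linear spaces of matrices (cf.~\cite{Fl}).

\begin{lemma}\label{L.max}
Let $Y,Z:\cX\to\cX'$ be morphisms such that $\rank(Y+sZ)\leq\rank Y$ for all $s\in\mathbb C$. Then $(\ker Y)Z\subseteq\overline{\cX Y}$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $\cX$ onto $\ker Y$. For $s\neq0$, the morphism
\[
(s^{-1}P+1-P)(Y+sZ)=PZ+Y+s(1-P)Z
\]
has rank $\leq\rank Y$. Letting $s\to0$, we get $\rank(PZ+Y)\leq\rank Y$. But the image of $PZ+Y$ is $(\ker Y)Z+\cX Y$. Its closure contains $\overline{\cX Y}$ and has no larger dimension, so the two are equal.
\end{proof}

The next result can be thought of as a linear, measurable form of Hall's marriage theorem. The required expansion comes from the spectral gap of Bernoulli shifts over nonamenable groups, as in the work of Lyons and Nazarov on matchings \cite{LN}.

\begin{proposition}\label{P.compress}
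For all positive integers $k$ and $l$ there is an integer $r$ with the following property. Let $X$ be a finite matrix with $k$ columns over the crossed product of any system. Then over some extension of that system there is a $k\times l$ matrix $Y$, each entry of which is a sum of $r$ monomials, such that
\[
\rank XY\ \geq\ \min(\rank X,\ l-\tfrac12).
\]
\end{proposition}

\begin{proof}
Let $E=B(2,p)$, and define $\delta>0$ by $\delta^2=1/(2kl)$. By~\eqref{d.nonamen} and Kesten's theorem \cite{Ke}, the simple random walk operator on $\ell^2(E)$ has norm $<1$. A suitable power of it is convolution by a probability measure $\nu$, with finite symmetric support $T$, and has norm $\leq\delta$. We shall show that $r=2|T|$ works.

Given the system $(G,\Omega)$, let $\Omega_1=(\Omega\times[0,1]^G)^E$. Let $E$ act by the shift, and let $G$ act diagonally on all coordinates, its action on $[0,1]^G$ being the shift. Projection to the $\Omega$-coordinate at $1\in E$ makes $(G\times E,\,\Omega_1)$ an extension of $(G,\Omega)$. Let $\M$ be its crossed product. The space $\Omega_1$ maps equivariantly onto $[0,1]^{G\times E}$. So it has no atoms, and the action is essentially free. Thus $L^\infty(\Omega_1)$ is maximal abelian in $\M$.

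We first show that every measurable $U\subseteq\Omega_1$ satisfies
\begin{equation}\label{d.expand}
l\,\mu(TU)\ \geq\ \min(k\,\mu(U),\ l-\tfrac12).
\end{equation}
The orthogonal complement of the constants in $L^2(\Omega_1)$ has an orthonormal basis of product functions, permuted by $E$ with finite stabilizers. It is therefore a sum of subrepresentations of $\ell^2(E)$, and $\nu$ acts on it with norm $\leq\delta$. Put $\alpha=\mu(U)$. The function $\sum_g\nu(g)1_{gU}$ is supported on $TU$, has integral $\alpha$, and has squared norm at most $\alpha^2+\delta^2\alpha$. So Cauchy--Schwarz gives $\mu(TU)\geq\alpha/(\alpha+\delta^2)$. If $\alpha+\delta^2\leq1/k$, this is at least $k\alpha$. Otherwise it is at least $1-k\delta^2=1-1/(2l)$. In either case~\eqref{d.expand} holds.

As $U$ grows continuously from $\emptyset$ to $\Omega_1$, the rank of $1_UX$ passes continuously from $0$ to $\rank X$. So the closure of the image of $X$ contains a module $\cX\subseteq L^2(\M)^k$ with
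\[
\dim\cX=\min(\rank X,\ l-\tfrac12).
\]
Let $\cL$ be the space of $k\times l$ matrices whose entries have the form $\sum_{g\in T}a_gu_g$, with $a_g\in L^\infty(\Omega_1)$. It is a Banach space under the maximum of the norms of the coefficients $a_g$. It suffices to find $Y\in\cL$ that is one-to-one on $\cX$. For then $\rank XY\geq\dim\cX$; moreover, after scaling we may assume that all coefficients are bounded by $2$, and each such function is a sum of two $\T$-valued functions.

For measurable $U\subseteq\Omega_1$ and $Y\in\cL$, put
\[
\cX_U=\{\xi\in\cX\mid\xi\,1_U=\xi\},\qquad\rho_U(Y)=\dim\overline{\cX_UY}.
\]
I claim:
\stmt{d.simult}{Some one $Y\in\cL$ maximizes $\rho_U$ on $\cL$ for all $U$ simultaneously.}
Fix $U$ and $\varepsilon>0$, and consider the set of $Y$ with $\rho_U(Y)>\sup\rho_U-\varepsilon$. It is open, by lower semicontinuity. It is dense, by Lemma~\ref{L.generic} applied to the complex line joining an arbitrary point of $\cL$ to a point of the set. By Baire's theorem, some $Y$ therefore maximizes $\rho_U$ for all $U$ in a countable dense subset of the measure algebra. Now $\cX_{U\cap U'}$ has codimension at most $k\,\mu(U\setminus U')$ in $\cX_U$. Hence $|\rho_U-\rho_{U'}|\leq k\,\mu(U\mathbin{\triangle}U')$ uniformly on $\cL$, and~\eqref{d.simult} follows.

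Take $Y$ as in~\eqref{d.simult}, and let $\cK$ be its kernel on $\cX$. Consider the closed span in $L^2(\M)$ of the elements
\begin{equation}\label{d.span}
\xi_j\,a\qquad(\xi=(\xi_1,\dots,\xi_k)\in\cK,\ \ 1\leq j\leq k,\ \ a\in L^\infty(\Omega_1)).
\end{equation}
It is a submodule, so it equals $L^2(\M)q$ for a projection $q\in\M$. It is stable under right multiplication by the $*$-algebra $L^\infty(\Omega_1)$, so $q$ commutes with that algebra. Hence $q=1_U$ for some $U$.

For this $U$ we have $\cK\subseteq\cX_U$, so $\cK$ is also the kernel of $Y$ on $\cX_U$. By~\eqref{d.simult} and Lemma~\ref{L.max}, $\cK Z\subseteq\overline{\cX_UY}$ for all $Z\in\cL$. Apply this to the matrices $Z$ having a single nonzero entry $a\,u_g$, with $g\in T$. We find that $\overline{\cX_UY}$ contains $L^2(\M)1_Uu_g=L^2(\M)1_{g^{-1}U}$ in each of the $l$ coordinates. As $T$ is symmetric, it contains $(L^2(\M)1_{TU})^l$. Hence, by~\eqref{d.expand},
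\[
\dim\cX_U-\dim\cK\ =\ \rho_U(Y)\ \geq\ l\,\mu(TU)\ \geq\ \min(k\,\mu(U),\ l-\tfrac12)\ \geq\ \dim\cX_U.
\]
The last step holds because $\cX_U$ lies both in $(L^2(\M)1_U)^k$ and in $\cX$. So $\cK=0$.
\end{proof}

\section{Embeddings that respect the invariant.}\label{S.embed}

To use Proposition~\ref{P.compress} we must produce many prescribed monomials from a few free generators. The next lemma does for groups of monomials what~\eqref{d.CEP} does for groups of exponent $p$.

\begin{lemma}\label{L.words}
For every $d$ there are $\theta_1,\dots,\theta_d\in\Sigma_3$ with the following property. Given monomials $v_1,\dots,v_d$ of any system, there is a test $f$ on $F_3$, over an extension of that system, such that $f(\theta_j)=v_j$ for all $j$.
\end{lemma}

\begin{proof}
Take $3d+1$ of the words in~\eqref{d.CEP}. By Nielsen transformations following the Euclidean algorithm, we can arrange that $3d$ of them lie in $\Sigma_2$. Call these $\beta_j,\beta'_j,\beta''_j$ $(1\leq j\leq d)$. Any $3d$ elements of a countable group $G_1$ of exponent $p$ are the values of these words under some homomorphism from $F_2$ to a countable overgroup of $G_1$ of exponent $p$. Indeed, we can map the group $H$ of~\eqref{d.CEP} onto $G_1$ so as to give the words these values, and divide $B(2,p)$ by the normal closure of the kernel. Put
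\[
\theta_j=[x_3,\beta'_j]\,[x_3,\beta''_j]\,\beta_j.
\]

Let $v_j=a_ju_{g_j}$ be monomials of $(G,\Omega)$. We shall construct an extension $(G_1,\Omega_1)$, elements $e_j,e'_j\in G_1$, and a single function $z:\Omega_1\to\T$, such that
\begin{equation}\label{d.z}
[z,u_{e_j}]\,[z,u_{e'_j}]=a_j\qquad(1\leq j\leq d).
\end{equation}
This will suffice. For we can choose a homomorphism $\pi$ from $F_2$ to an overgroup of $G_1$ as above, taking $\beta_j,\beta'_j,\beta''_j$ to $g_j,e_j,e'_j$. We then extend the system by~\eqref{d.coind}, and let $f$ send $x_1,x_2,x_3$ to $u_{\pi(x_1)},u_{\pi(x_2)},z$.

Let $E=B(2,p)$, with free generators $e,e'$. It acts on the compact group $\T^E$ by $(y\zeta)(x)=\zeta(y^{-1}x)$. This action commutes with the endomorphism $\Delta$ given by
\[
(\Delta\zeta)(x)=\zeta(x)^2\,\zeta(xe)^{-1}\,\zeta(xe')^{-1}.
\]
The dual of $\Delta$ is right multiplication by $2-e-e'$ on $\Z E$, which is one-to-one by the maximum principle. In detail, if $\xi\neq0$ were in its kernel, then $2\xi(x)=\xi(xe^{-1})+\xi(x{e'}^{-1})$ for all $x$. The finite set on which $|\xi|$ is greatest would be stable under right multiplication by $e^{-1}$ and ${e'}^{-1}$, hence by the infinite group $E$, which is absurd. So $\Delta$ is surjective.

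For $c\in\T$, the set of $\zeta$ such that $\Delta\zeta$ is the constant function $c$ is thus a coset of $\ker\Delta$. Let $\lambda_c$ be the translate to this coset of the Haar probability measure of $\ker\Delta$. It depends continuously on $c$. It is $E$-invariant, since $E$ acts by automorphisms preserving the coset.

Let $\Omega_1$ be the space of pairs $(\omega,(\zeta_{j,g}))$, where $\omega\in\Omega$, and $\zeta_{j,g}\in\T^E$ for $1\leq j\leq d$ and $g\in G$. Its measure is obtained by choosing $\omega$ according to $\mu$, and then choosing the $\zeta_{j,g}$ independently, according to $\lambda_{a_j(g\omega)}$. Let $G_1=G\times E^d$. Let $h\in G$ act by
\[
(\omega,\,(\zeta_{j,g})_{j,g})\ \longmapsto\ (h\omega,\,(\zeta_{j,gh})_{j,g}),
\]
and let the $j$-th copy of $E$ shift all the $\zeta_{j,g}$ $(g\in G)$, fixing the other coordinates. These actions commute and preserve the measure, and the projection to $\Omega$ is a $G$-map. So we have an extension.

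Let $e_j,e'_j$ be the generators of the $j$-th copy of $E$, and let $z=\prod_{i=1}^d\zeta_{i,1}(1)$. Conjugation by $u_{e_j}$ changes only the $j$-th factor of $z$, turning it into $\zeta_{j,1}(e)$; similarly for $e'_j$. So the left side of~\eqref{d.z} is $(\Delta\zeta_{j,1})(1)$, which equals $a_j(\omega)$ almost everywhere.
\end{proof}

We can now construct our embeddings. They do not depend on the set $S(\V)$ that we wish to realize.

\begin{proposition}\label{P.iota}
For every $m\geq2$ there is a one-to-one homomorphism $\iota:F_{m+1}\to F_m$ such that
\stmt{d.split}{$\iota^{-1}(R_m)=R_{m+1}$, and $\iota(R_{m+1})$ is a free factor of $R_m$;}
\stmt{d.honest}{if $W\leq R_{m+1}$, and $n\geq2$ is an integer other than $m$, then $\rk\iota(W)\leq n-1$ implies $\rk W\leq n-1$.}
\end{proposition}

\begin{proof}
For $n>m$, the conclusion of~\eqref{d.honest} is automatic by Lemma~\ref{L.rk}(ii). So only $2\leq n<m$ need be considered. To avoid confusion, we write $y_1,\dots,y_{m+1}$ for the basis of $F_{m+1}$.

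First let $m=2$, so that only~\eqref{d.split} is at issue. Take $\beta_1,\beta_2,\beta_3$ from~\eqref{d.CEP}, and let $L=\langle\beta_1,\beta_2,\beta_3\rangle F_2^p$. This subgroup has infinite index in $F_2$ and contains a nontrivial normal subgroup of $F_2$, so it is not finitely generated \cite[\S I.3]{LS}. In a basis of $L$, choose three elements $b_1,b_2,b_3$ not involved in $\beta_1,\beta_2,\beta_3$. Choose $h_j\in\langle\beta_1,\beta_2,\beta_3\rangle$ with $h_jb_j\equiv\beta_j\pmod{F_2^p}$, and let $\iota(y_j)=h_jb_j$. By~\eqref{d.private}, $\iota$ is an isomorphism onto a free factor of $L$. By the choice of the $\beta_j$, we have $\iota^{-1}(F_2^p)=F_3^p$. So $\iota(F_3^p)$ is a free factor of $F_2^p$, by~\eqref{d.Kurosh}. Passing to derived subgroups, and using~\eqref{d.verbal} and~\eqref{d.Kurosh}, we get~\eqref{d.split}.

Now let $m\geq3$. Put $k=m+1$ and $l=m-1$, and take $r$ from Proposition~\ref{P.compress}. Take $k+klr$ words as in Lemma~\ref{L.words}, regard them as elements of $\Sigma_m$, and index them as
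\[
\theta_j,\quad\theta_{jis}\qquad(1\leq j\leq k,\ \ 2\leq i\leq m,\ \ 1\leq s\leq r).
\]
The tests supplied by that lemma extend to $F_m$, by sending any remaining generators to $1$. Choose $h\geq1$ so that all letters in these words have height $\leq ph$, and define
\begin{equation}\label{d.iota}
\iota(y_j)=\Bigl(\,\prod_{i=2}^m\,\prod_{s=1}^r\theta_{jis}\;c(i,h+k+1)\;\theta_{jis}^{-1}\Bigr)\;c(2,h+j)\;\theta_j.
\end{equation}
The last factor will control $\iota$ modulo $R_m$, the middle one will give us a free factor, and the first will dominate the matrix $J_\iota$.

We have $\iota(y_j)\equiv\theta_j\pmod{R_m}$. So by Lemma~\ref{L.words}, every test on $F_{m+1}$ has the form $f'\iota$ for a test $f'$ on $F_m$. By~\eqref{d.sep}, it follows that $\iota^{-1}(R_m)=R_{m+1}$.

By~\eqref{d.c}, the letter $x_{2,\,p(h+j)+1}$ occurs exactly once in the expression~\eqref{d.iota} for $\iota(y_j)$, and not in the expressions for the other generators. By~\eqref{d.private}, $\iota$ is an isomorphism onto a free factor of $\Sigma_m$. Intersecting with $R_m$, we get~\eqref{d.split}.

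Finally, we shall show that every $W\leq R_{m+1}$ satisfies
\begin{equation}\label{d.min}
\rk\iota(W)\ \geq\ \min(\rk W,\ m-\tfrac32).
\end{equation}
This implies~\eqref{d.honest}, since $n-1<m-\frac32$ when $n<m$.

Let $\mathbf w$ be a finite tuple in $W$, let $f$ be a test on $F_{m+1}$, and put $X=f(\partial\mathbf w)$. Take $Y$ as in Proposition~\ref{P.compress}, number its columns $2,\dots,m$, and write its entries as sums of monomials, $Y_{ji}=\sum_{s=1}^rv_{jis}$. By Lemma~\ref{L.words} there is a test $f'$ on $F_m$, over a further extension, with
\[
f'(\theta_j)=f(y_j),\qquad f'(\theta_{jis})=v_{jis}.
\]
Deform it to $f'_t$ as in~\eqref{d.ft}. On $\Sigma_m$ all the $f'_t$ agree with $f'$, so $f'_t\,\iota=f$ for all $t\in\T$. By~\eqref{d.chain},
\[
f'_t(\partial(\iota\mathbf w))=X\,f'_t(J_\iota).
\]

Let $J(t)$ be $f'_t(J_\iota)$ with its first column deleted. We compute its leading coefficient. For $i\geq2$, the derivative with respect to $x_i$ of a word in the basis of $\Sigma_m$ has one term for each occurrence of a letter $x_{i,n}^{\pm1}$. That term has the form $\pm w\,x_1^n$ with $w\in\Sigma_m$, so under $f'_t$ it has degree $n$ in $t$. When the exponent is $+1$, the sign is $+$ and $w$ is the part of the word preceding the occurrence.

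The greatest height in~\eqref{d.iota} is $d=p(h+k+2)$. It is attained exactly once in each factor $c(i,h+k+1)$, and nowhere else. Since $f'$ kills these factors and their conjugates, the coefficient of $t^d$ in the $(j,i)$ entry of $J(t)$ is
\[
\sum_{s=1}^r v_{jis}\,b_i\ =\ Y_{ji}\,b_i,\qquad\text{where }\ b_i=f'(x_{i,\,d-p+1}\cdots x_{i,\,d-1}\;x_1^d).
\]
The $b_i$ are invertible. So the coefficient of $t^d$ in $XJ(t)$ has the same rank as $XY$, and no higher powers occur. By Lemma~\ref{L.generic}, some $t\in\T$ satisfies
\[
\rank f'_t(\partial(\iota\mathbf w))\ \geq\ \rank XJ(t)\ \geq\ \rank XY\ \geq\ \min(\rank X,\ m-\tfrac32).
\]
Taking the supremum over $\mathbf w$ and $f$ gives~\eqref{d.min}.
\end{proof}

\section{The varieties.}\label{S.var}

To keep $F_{n+1}(\V)$ out of $F_n(\V)$, we shall kill the tags of certain elements that come from subgroups with $\rk\leq n-1$. The conditions imposed for different $n$ must not interfere. The invariant $\rk$ protects the $n$-th condition from those with smaller index. Depth in the lower central series of $R_m$ will protect it from those with larger index.

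For $n\geq2$, consider in $F_{n+1}$ the elements $a_i=c(i,1)$ and $b_i=c(i,2)$, where $2\leq i\leq n+1$. As noted in \S\ref{S.prelim}, they are part of a basis of $R_{n+1}$. Put
\begin{equation}\label{d.w}
w_n=\prod_{i=2}^{n+1}\,[a_i,[a_i,\dots,[a_i,b_i]\dots]]\ \in\ \gamma_{n+1}(R_{n+1}),
\end{equation}
where $a_i$ appears $n$ times in the $i$-th commutator.

\begin{lemma}\label{L.w}
Write $R=R_{n+1}$ and $N=N_{n+1}$.

\textup{(i)} If $N\leq W\leq R$ and $w_n\in W'W^p$, then $\rk W=n$.

\textup{(ii)} $w_n\notin\gamma_{n+2}(R)\,N^p$.
\end{lemma}

\begin{proof}
Let $N\leq W\leq R$. Let $Q$ be the abelian group $R/W$, and denote images in $Q$ by bars. Fix $i$, and a basis of $R$ containing all the $a_j$ and $b_j$. Define $\psi:R\to\Fp Q\rtimes Q$ by sending $b_i$ to $(1,\bar b_i)$, and every other basis element $x$ to $(0,\bar x)$. Then $\psi$ maps $W$ into the elementary abelian group $\Fp Q$, so it kills $W'W^p$. It also kills the factors of~\eqref{d.w} other than the $i$-th, and
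\[
\psi(w_n)=(\bar a_i-1)^n\in\Fp Q.
\]

If $w_n\in W'W^p$, this element is zero, so $\bar a_i$ has finite order. As this holds for all $i$, Lemma~\ref{L.rk}(iii) gives~(i).

For~(ii), take $W=N$, and let $I$ be the augmentation ideal of $\Fp Q$. Then $\psi$ maps $\gamma_{n+2}(R)N^p$ into $I^{n+1}$. But $\bar a_i$ belongs to a basis of the free abelian group $Q$, so $(\bar a_i-1)^n\notin I^{n+1}$.
\end{proof}

Here is the result announced in~\eqref{d.main}.

\begin{theorem}\label{T.main}
Let $S$ be any subset of $\{2,3,\dots\}$. Then there is a nontrivial variety of groups $\V$ such that for every $n\geq2$ the following are equivalent.

\textup{(a)} $n\in S$.

\textup{(b)} $F_{n+1}(\V)$ is embeddable in $F_n(\V)$.

\textup{(c)} $F_{n+1}(\V)$ is embeddable in some $n$-generator group in $\V$.

\textup{(d)} $F_{n+1}(\V)$ satisfies every identity of $F_n(\V)$.

\noindent In particular, $S(\V)=S$.
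\end{theorem}

\begin{proof}
For $m\geq2$, let $D_m\subseteq N_m$ be the union of $N_m^p$ and all the subgroups
\begin{equation}\label{d.D}
\gamma_{n+1}(R_m)\,N_m^p\ \cap\ W'W^p,
\end{equation}
where $n\geq2$, $n\notin S$, $N_m\leq W\leq R_m$, and $\rk W\leq n-1$. Each of these subgroups contains $N_m^p$.

A homomorphism $\varphi:F_m\to F_l$ carries~\eqref{d.D} into the subgroup formed in the same way from $n$ and $\varphi(W)N_l$. By Lemma~\ref{L.rk}(i), $\rk(\varphi(W)N_l)\leq n-1$. So $\varphi(D_m)\subseteq D_l$. In particular, $D_m$ is invariant under conjugation, and hence admissible in $N_m$. Put
\[
K_m=K(N_m,D_m).
\]
Every homomorphism $F_m\to F_l$ carries $K_m$ into $K_l$. So if $\V$ is the variety defined by the identities $w=1$, for all $w$ in all the $K_m$, then
\[
F_m(\V)=F_m/K_m\qquad(m\geq2).
\]
Since $K_m\leq F_m'$, this variety contains all abelian groups. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) hold in any variety.

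(d)$\Rightarrow$(a): Suppose $n\notin S$. Every homomorphism $F_{n+1}\to F_n$ takes $w_n$ into $\gamma_{n+1}(R_n)$. This subgroup lies in $D_n$, since by Lemma~\ref{L.rk}(ii) we may take $m=n$ and $W=R_n$ in~\eqref{d.D}. Hence $F_n(\V)$ satisfies the identity $w_n^p=1$.

On the other hand, $w_n\notin D_{n+1}$. Indeed, Lemma~\ref{L.w}(ii) keeps $w_n$ out of $N_{n+1}^p$, and out of the subgroups~\eqref{d.D} formed with an index $n'>n$. Lemma~\ref{L.w}(i) keeps it out of those formed with an index $n'\leq n$, for there $\rk W\leq n-1$. So $w_n^p\notin K_{n+1}$, by Lemma~\ref{L.tags}(i), and our identity fails in $F_{n+1}(\V)$.

(a)$\Rightarrow$(b): Let $m\in S$, and take $\iota:F_{m+1}\to F_m$ from Proposition~\ref{P.iota}. We must show that $\iota^{-1}(K_m)=K_{m+1}$. By~\eqref{d.split}, \eqref{d.verbal} and~\eqref{d.Kurosh}, we have $\iota^{-1}(N_m)=N_{m+1}$, and $\iota(N_{m+1})$ is a free factor of $N_m$. So Lemma~\ref{L.tags}(ii) gives
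\[
\iota^{-1}(K_m)=K(N_{m+1},\,\iota^{-1}(D_m)).
\]
We know that $D_{m+1}\subseteq\iota^{-1}(D_m)$, so it remains to prove the reverse inclusion.

If $\iota(g)\in N_m^p$, then $g\in N_{m+1}^p$, by~\eqref{d.verbal}. So suppose that $\iota(g)$ lies in~\eqref{d.D}, for some $n$ and $W$ as specified there. Since $\gamma_{n+1}(R_m)N_m^p$ is a verbal subgroup of $R_m$, we get
\[
g\in\gamma_{n+1}(R_{m+1})\,N_{m+1}^p
\]
from~\eqref{d.split} and~\eqref{d.verbal}. Let $W_0=\iota^{-1}(W)$, so that $N_{m+1}\leq W_0\leq R_{m+1}$. By~\eqref{d.Kurosh}, the group $\iota(W_0)=W\cap\iota(R_{m+1})$ is a free factor of $W$. It contains $\iota(g)$, so $g\in W_0'W_0^p$ by~\eqref{d.verbal}. Finally, $\rk\iota(W_0)\leq\rk W\leq n-1$, and $n\neq m$ because $m\in S$. So $\rk W_0\leq n-1$ by~\eqref{d.honest}. Thus $g\in D_{m+1}$.
\end{proof}

Two choices of $S$ deserve mention. The first answers~\eqref{d.Oq}.

\begin{corollary}\label{C.Ol}
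\textup{(i)} There is a variety of groups $\V$ in which $F_2(\V)$ contains a copy of $F_3(\V)$ but none of $F_4(\V)$, and whose free group of countable rank embeds in no finitely generated group in $\V$.

\textup{(ii)} For every $k\geq3$ there is a variety of groups $\V$ whose free group of countable rank embeds in $F_k(\V)$, but in no $(k-1)$-generator group in $\V$.
\end{corollary}

\begin{proof}
For~(i), take $S=\{2\}$. For~(ii), take $S=\{k,k+1,\dots\}$. Then $F_k(\V)$ contains copies of all the $F_n(\V)$, so it generates $\V$. By \cite[Corollary~12(iii)]{B}, it contains a free group of countable rank in $\V$. The negative statements follow from (c)$\Rightarrow$(a).
\end{proof}

We can also give the full answer to~\eqref{d.Bq}.

\begin{corollary}\label{C.blocks}
Consider a partition of the natural numbers into two or more intervals.

\textup{(i)} It is the partition given by mutual embeddability of the free groups of some variety of groups if and only if $\{0\}$ and $\{1\}$ are among its blocks.

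\textup{(ii)} It is the partition given by mutual embeddability of the free algebras of some variety of algebras if and only if $\{0\}$ is among its blocks.

\noindent The partition with just one block is given by the trivial variety of groups.
\end{corollary}

\begin{proof}
Statement~(i) follows from Theorem~\ref{T.main} and the remarks in \S\ref{S.prologue}.

In any variety, $F_0(\V)$ has no proper subalgebra. So if $F_1(\V)$ embeds in it, the two are isomorphic. Counting homomorphisms out of each, we see that every algebra in $\V$ then has exactly one element, and there is only one block. This proves necessity in~(ii).

Conversely, let $S_0\subseteq\{1,2,\dots\}$, and apply Theorem~\ref{T.main} to $S=\{2n,\,2n+1\mid n\in S_0\}$. Form the matrix power $\V^{[2]}$ of the resulting variety (see \cite{McK}). Up to isomorphism, its algebras are the sets $G^2$ $(G\in\V)$, with all operations whose two components are group words in the coordinates of the arguments. It is a variety, and $G\mapsto G^2$ is an equivalence of categories from $\V$ to it. This equivalence preserves and reflects injectivity, and takes $F_{2n}(\V)$ to $F_n(\V^{[2]})$. Hence $S(\V^{[2]})=S_0$.
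\end{proof}

\section{Some questions.}\label{S.Qs}

Could the examples have been found among more familiar varieties? A nontrivial locally finite variety of groups has $S(\V)=\emptyset$, by counting. So does a nontrivial solvable one, because $n\in S(\V)$ implies that $F_n(\V)$ embeds in its own derived subgroup.

To see this, let $\varphi$ be an endomorphism of $F_n$ that induces an embedding of $F_n(\V)$ in itself, and whose abelianization has rank $r>0$. Precede it by a map $F_{n+1}\to F_n$ inducing an embedding of $F_{n+1}(\V)$. In a suitable basis of $F_{n+1}$, all but $r$ of the generators go into $F_n'$. Discarding one of those $r$, we get a new $\varphi$ with smaller $r$, and we can continue until $r=0$.

So some departure from the familiar is unavoidable. Still, our varieties have infinite exponent, and this reflects our use of the continuous parameter $t$.

\begin{question}
Which sets occur as $S(\V)$ for varieties of groups of finite exponent? Which occur for varieties of groups defined by finitely many identities?
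\end{question}

Corollary~\ref{C.Ol} does not settle the following weakened form of~\eqref{d.Oq}.

\begin{question}
If $\V$ is a variety of groups whose free group of countable rank embeds in $F_n(\V)$, must every countable group in $\V$ embed in an $n$-generator group in $\V$?
\end{question}

The second part of \cite[Question~13]{B}, which concerns coproducts of copies of several given algebras, has also not been treated here.

\section{Glossary for the non-expert in von Neumann algebras.}\label{S.glossary}

For the following standard material, see \cite[\S V.7]{Ta} and \cite[\S\S1.1, 6.1 and~9.1]{Lu}.

Let a countable group $G$ act on a standard probability space $\Omega$, preserving the measure. The \emph{crossed product} $\M=L^\infty(\Omega)\rtimes G$ is a von Neumann algebra generated by $L^\infty(\Omega)$ and unitaries $u_g$, with $u_gu_h=u_{gh}$ and $u_g\,a\,u_g^{-1}=a\circ g^{-1}$. It has a faithful normal trace, $\tau(\sum_ga_gu_g)=\int a_1\,d\mu$. The action is \emph{essentially free} if every $g\neq1$ fixes only a null set. In that case $L^\infty(\Omega)$ is \emph{maximal abelian}: it contains every element of $\M$ that commutes with it.

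The Hilbert space $L^2(\M)$ is the completion of $\M$ under the inner product $\tau(b^*a)$, and $\M$ acts on it from both sides. By a \emph{module} we mean a closed subspace of some $L^2(\M)^k$, with $k$ finite, that is stable under left multiplication by $\M$. A \emph{morphism} is a bounded map commuting with left multiplication. Right multiplication of row vectors by a matrix over $\M$ is an example.

Each module has the form $L^2(\M)^kq$ for a projection matrix $q$ over $\M$. Its \emph{dimension} is $\operatorname{Tr}q=\sum_i\tau(q_{ii})$. Dimension is additive on direct sums, and a proper submodule has strictly smaller dimension. The \emph{rank} of a morphism $Y$ on $\cX$ is $\dim\overline{\cX Y}$, which equals $\dim\cX-\dim\ker Y$. Rank is subadditive, and the rank of a product is at most that of either factor. Finally,
\[
\rank Y=\sup_{\varepsilon>0}\ \operatorname{Tr}\bigl(YY^*(\varepsilon+YY^*)^{-1}\bigr).
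\]
This formula shows that rank is \emph{lower semicontinuous} in the operator norm, that is, each set $\{Y\mid\rank Y>c\}$ is open. It also shows that the rank of a matrix is unchanged by a trace-preserving inclusion of algebras.

\end{document}
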